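\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sub}{\mathrm{Sub}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Dynamical compressibility]{Groups which are not dynamically compressible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that there exist infinite finitely generated groups which are not dynamically compressible, answering a question of Frisch, Kechris, Shinko and Vidny\'anszky. Such a group can be chosen simple and periodic, or a residually finite $p$-group. For a class of groups $G$ containing these examples we prove more precisely that the relations generated by $G$ are closed under $n$-fold amplification, $1\leq n\leq\infty$, if and only if a subgroup of index $n$ in $G$ maps onto $G$. In particular, some finitely generated group admits all finite amplifications but not the infinite one.
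\end{abstract}

\maketitle

\section{Introduction}

By the Feldman--Moore theorem, every countable Borel equivalence relation is the orbit relation of a Borel action of some countable group. Much less is known about the relations \emph{generated by} a given group $G$, that is, the orbit relations of its Borel actions on standard Borel spaces. For $n\in\{1,2,\dots,\infty\}$ let $I_n$ be the equivalence relation with a single class, of cardinality $n$ (countable if $n=\infty$). The \emph{amplification} $F\times I_n$ of a relation $F$ is Borel bireducible with $F$, and $F\times I_\infty$ is compressible (see section \ref{prelim} for the definitions). Thus up to bireducibility every relation is compressible, but this construction changes the acting group.

Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV} call an infinite countable group $G$ \emph{dynamically compressible} if every aperiodic relation generated by $G$ is Borel reducible to a compressible relation which is also generated by $G$. They prove that infinite amenable groups and groups with a non-abelian free subgroup are dynamically compressible, and that some groups outside these two classes are too. They ask whether every infinite countable group is dynamically compressible. Our main result is a negative answer.

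\begin{thm} \label{main} There exist infinite finitely generated groups which are not dynamically compressible. Such a group can be chosen to be

(1) a simple periodic quotient of any given non-cyclic torsion-free hyperbolic group, or

(2) a residually finite $p$-group, for any sufficiently large prime $p$.
\end{thm}

In both cases the relation which cannot be made compressible is that of a Bernoulli shift. We deduce theorem \ref{main} from theorem \ref{criterion}, which determines all the amplifications available to the group. Let $\Amp(G)$ be the set of those $n\in\{1,2,\dots,\infty\}$ for which $F\times I_n$ is generated by $G$ whenever $F$ is an aperiodic relation generated by $G$. Let $\Ind(G)$ be the set of indices of those subgroups of $G$ which admit an epimorphism onto $G$.

\begin{thm} \label{products} Let $G=M\times A$, where $M$ is a non-amenable group all of whose subgroups are finitely generated and $A$ is a countable amenable group. Assume that $G$ has no non-trivial finite normal subgroups, and that either $A$ is infinite or $M$ has property (T). Then $\Amp(G)=\Ind(G)$. The group $G$ is dynamically compressible if and only if some subgroup of infinite index in $G$ maps onto $G$.
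\end{thm}

The groups in theorem \ref{main} have property (T). The next corollary gives examples without it, and shows that all finite amplifications together do not yield the infinite one. Groups $M$ as in its statement exist by results of Olshanskii (see lemma \ref{monster}).

\begin{coro} \label{spectra} Let $M$ be a non-amenable simple group all of whose proper subgroups are finite, let $\Pi$ be a set of primes, and let $G=M\times\Z[1/p : p\in\Pi]$. Then $G$ is not dynamically compressible, and $\Amp(G)$ is the set of positive integers with no prime divisor in $\Pi$. In particular, $\Amp(M\times\Z)$ contains every finite $n$ and does not contain $\infty$.
\end{coro}

Our main tool is Popa's cocycle superrigidity \cite{Po1}, \cite{Po2}, which we apply to Borel reductions in the way introduced by Thomas \cite{Th1}. This method requires a free action on the target, whereas the definition of dynamical compressibility allows arbitrary stabilizers. The idea of treating non-free actions through the conjugacy relation on subgroups comes from \cite{Th2}, where it is used to show that groups with only finite proper subgroups do not generate universal relations. In part (2) of theorem \ref{main} we have no bound on the number of subgroups, and we control the stabilizers by their closures in a pro-$p$ group.

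\section{Borel equivalence relations and Kazhdan groups} \label{prelim}

{\bf Borel Equivalence Relations.} General references for this part are \cite{DJK} and \cite{KM}. A \emph{Borel $G$-space} is a standard Borel space $Y$ with a Borel action of a countable group $G$, and $E_G^Y$ denotes its orbit relation. The set $\Sub(G)$ of subgroups of $G$ is closed in $\{0,1\}^G$. The map $y\mapsto\Stab(y)$ from $Y$ to $\Sub(G)$ is Borel, and $\Stab(gy)=g\,\Stab(y)g^{-1}$.

Let $E$ and $F$ be countable Borel equivalence relations. A Borel map $f$ is a \emph{homomorphism} from $E$ to $F$ if $x\,E\,y$ implies $f(x)\,F\,f(y)$. It is a \emph{reduction} if the converse implication holds as well. The relation $F$ is \emph{aperiodic} if all its classes are infinite. It is \emph{compressible} if there is a Borel injection of its underlying space which maps every class onto a proper subset of that class.

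A measure is \emph{$F$-invariant} if it is preserved by every Borel bijection between Borel sets whose graph lies in $F$. A measure is $E_G^Y$-invariant if and only if it is $G$-invariant. A compressible relation has no invariant probability measure, since the complement of the image of the injection above would be a null set meeting every class.

\medskip {\bf Bernoulli Shifts.} An infinite countable group $G$ acts by shifts on $\Omega=(\{0,1\}^{\N})^G$ and preserves the uniform product measure $\mu$. Every infinite subgroup of $G$ acts ergodically. Let $X\subset\Omega$ be the free part of the action. It is an invariant conull Borel set, and the relation
$$B_G=E_G^X$$
is aperiodic. Maps on $X$ are allowed to be defined only on an invariant conull Borel subset. We will often use that, under a reduction of $B_G$, the preimage of any class is countable and hence null.

\begin{thm} (\cite{Po1}, \cite{Po2}) \label{popa} Let $G$ be an infinite countable group which has property (T), or which is the direct product of a non-amenable group and an infinite group. Let $\Lambda$ be a countable group and $\alpha\colon G\times X\to\Lambda$ a Borel cocycle, i.e. $\alpha(gh,x)=\alpha(g,hx)\alpha(h,x)$. Then there are a homomorphism $\varphi\colon G\to\Lambda$ and a Borel map $b\colon X\to\Lambda$ such that
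$$\alpha(g,x)=b(gx)^{-1}\varphi(g)\,b(x)$$
for all $g\in G$ and almost all $x$.
\end{thm}

The orbit relation of an amenable group is hyperfinite almost everywhere with respect to any Borel probability measure (\cite{OW}, \cite{CFW}). Together with the strong ergodicity of Bernoulli shifts this gives the following.

\begin{thm} (\cite{JS}; \cite{HK}, appendix A) \label{strong} Let $G$ be non-amenable and let $Z$ be a Borel $A$-space for a countable amenable group $A$. Then every homomorphism from $B_G$ to $E_A^Z$ maps a conull set into a single orbit.
\end{thm}

For $0\leq\rho\leq1$ let $\nu_\rho$ be the following measure on $\Omega\times\Omega$. The pairs of corresponding bits, indexed by $\N\times G$, are independent; in each pair both bits are uniform, and they agree with probability $(1+\rho)/2$. Both marginals of $\nu_\rho$ are equal to $\mu$. The diagonal action of $G$ on $(\Omega\times\Omega,\nu_\rho)$ is again a Bernoulli shift, so it is ergodic.

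\begin{lemm} (\cite{Bon}; \cite{OD}, chapters 2 and 9) \label{bonami} Let $C\subset\Omega$ be a Borel set.

(i) The function $\rho\mapsto\nu_\rho(C\times C)$ is continuous and non-decreasing on $[0,1]$, and its value at $1$ is $\mu(C)$.

(ii) $\nu_\rho(C\times C)\leq\mu(C)^{2/(1+\rho)}$.
\end{lemm}

This lemma is usually stated for finitely many bits. The general case follows by approximation, because $|\nu_\rho(C\times C)-\nu_\rho(C'\times C')|\leq2\mu(C\triangle C')$ for all $\rho$.

\medskip {\bf Kazhdan Groups.} We refer to \cite{BHV} for property (T). A countable group with this property (a \emph{Kazhdan group}) is finitely generated, its quotients are Kazhdan, and it is non-amenable unless it is finite. For such a group $G$ there are a finite set $\Sigma\subset G$ and $\kappa>0$ such that
\begin{equation} \label{gap}
\kappa\,\nu(D)(1-\nu(D))\leq\max_{s\in\Sigma}\nu(D\triangle s^{-1}D)
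\end{equation}
for every ergodic action of $G$ preserving a probability measure $\nu$ and every measurable set $D$. This is the definition of a Kazhdan pair applied to the vector $1_D-\nu(D)$. Torsion-free cocompact lattices in $Sp(2,1)$ are non-cyclic, hyperbolic and Kazhdan.

We need two constructions of groups with few subgroups. The first was proposed by Gromov \cite{Gro} and carried out by Olshanskii.

\begin{thm} (\cite{Olsh}) \label{olsh} (i) Any two non-cyclic torsion-free hyperbolic groups have a common non-cyclic torsion-free hyperbolic quotient.

(ii) Every non-cyclic torsion-free hyperbolic group has an infinite quotient all of whose proper subgroups are finite.
\end{thm}

The second is the theorem of Ershov and Jaikin-Zapirain on quotients of Golod--Shafarevich groups, applied to Ershov's Golod--Shafarevich groups with property (T).

\begin{thm} (\cite{EJ}, \cite{Er}) \label{ej} For every sufficiently large prime $p$ there is an infinite residually finite Kazhdan $p$-group in which every finitely generated subgroup is finite or has finite index.
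\end{thm}

\section{Dynamically Compressible Groups} \label{notion}

In this section $G$ is an infinite countable group. If $\infty\in\Amp(G)$, then $G$ is dynamically compressible, since $F$ reduces to the compressible relation $F\times I_\infty$. The standard way to generate an amplification is to induce an action from a subgroup (compare \cite{DJK}, \cite{FKSV}).

\begin{lemm} \label{induce} $\Ind(G)\subset\Amp(G)$.
\end{lemm}
{\bf Proof} Let $L\leq G$ have index $n$, let $\psi\colon L\to G$ be an epimorphism, and let $F=E_G^Y$. Choose a representative $\tau(c)$ in every coset $c\in G/L$. The formula
$$g\cdot(y,c)=\big(\psi(\tau(gc)^{-1}g\,\tau(c))\,y,\ gc\big)$$
defines a Borel action of $G$ on $Y\times G/L$. The elements which move $c$ to $c'$ are those of the form $\tau(c')\,l\,\tau(c)^{-1}$ with $l\in L$, and such an element moves $(y,c)$ to $(\psi(l)y,c')$. Since $\psi$ is onto, the orbit relation is $F\times I_n$. $\Box$ \medskip

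For example, a group with a non-abelian free subgroup contains a free subgroup of infinite rank and infinite index, so the lemma applies with $n=\infty$. The same reasoning works for some periodic groups.

\begin{rem} Free Burnside groups of finite rank at least $2$ and odd exponent at least $665$ are dynamically compressible.
\end{rem}
{\bf Proof} By \cite{Sh}, such a group contains a free Burnside group of the same exponent and of infinite rank. This subgroup maps onto the whole group. It has infinite index because it is not finitely generated. $\Box$ \medskip

The inclusion in lemma \ref{induce} can be strict. For instance $\infty\notin\Ind(\Z)$, while $\infty\in\Amp(\Z)$ because amplifications of hyperfinite relations are hyperfinite. We will prove the reverse inclusion for the groups of theorem \ref{popa} under a condition on stabilizers.

\begin{defn} We say that $G$ has \emph{constant stabilizers} if for every Borel $G$-space $Y$ and every reduction $f$ of $B_G$ to $E_G^Y$ there is a subgroup $S\leq G$ such that $\Stab(f(x))$ is conjugate to $S$ for almost all $x$.
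\end{defn}

\begin{rem} \label{countable} To find such a subgroup $S$ it suffices to show that $\Stab(f(x))$ takes only countably many values on some conull set.
\end{rem}
{\bf Proof} The set of $x$ for which $\Stab(f(x))$ lies in a given conjugacy class is Borel and invariant. One of these sets has positive measure, so it is conull by ergodicity. $\Box$ \medskip

\begin{thm} \label{criterion} Let $G$ be an infinite countable group which has property (T), or which is the direct product of a non-amenable group and an infinite group. Assume that $G$ has constant stabilizers and no non-trivial finite normal subgroups.

(1) For $n\in\{1,2,\dots,\infty\}$, the relation $B_G\times I_n$ is generated by $G$ if and only if $n\in\Ind(G)$. In particular, $\Amp(G)=\Ind(G)$.

(2) The following are equivalent: $G$ is dynamically compressible; $B_G$ reduces to a compressible relation generated by $G$; $\infty\in\Ind(G)$.
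\end{thm}

\section{Proof of theorem \ref{criterion}}

In this section $G$ satisfies the assumptions of theorem \ref{criterion}. We show that every $G$-space whose orbit relation admits a reduction from $B_G$ contains one of the induced actions of lemma \ref{induce}.

\begin{prop} \label{structure} Let $Y$ be a Borel $G$-space and $f$ a reduction of $B_G$ to $E_G^Y$. Then there are a subgroup $L\leq G$, an epimorphism $\psi\colon L\to G$, an invariant conull Borel set $X_1\subset X$ and a Borel injection $u\colon X_1\to Y$ such that

(i) $u(x)$ lies in the orbit of $f(x)$ for every $x\in X_1$;

(ii) $l\,u(x)=u(\psi(l)x)$ for all $l\in L$ and $x\in X_1$;

(iii) the set $W=u(X_1)$ is Borel and $L$-invariant, and $gW\cap W=\emptyset$ for $g\in G\setminus L$.
\end{prop}

{\bf Proof} Step 1. We pass to a free action. Choose $S$ so that $\Stab(f(x))$ is conjugate to $S$ for all $x$ in an invariant conull Borel set $X_1$. Fix an enumeration of $G$ and replace $f(x)$ by $gf(x)$, where $g$ is the first element with $\Stab(gf(x))=S$. This does not change the orbit of $f(x)$. We may therefore assume that $f$ maps $X_1$ into
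$$Y_S=\{y\in Y \mid \Stab(y)=S\}.$$

Let $N$ be the normalizer of $S$ in $G$. The group $N/S$ acts freely on $Y_S$, and any element of $G$ which moves a point of $Y_S$ to a point of $Y_S$ lies in $N$. Hence the equation
$$f(gx)=\alpha(g,x)f(x)$$
defines a Borel cocycle $\alpha\colon G\times X_1\to N/S$. \medskip

Step 2. Apply theorem \ref{popa} to $\alpha$ to get $\varphi\colon G\to N/S$ and $b\colon X_1\to N/S$. After removing an invariant null Borel set from $X_1$, the identity of that theorem holds everywhere. The map $u(x)=b(x)f(x)$ satisfies (i), so it is a reduction, and
\begin{equation} \label{equiv}
u(gx)=\varphi(g)\,u(x)\quad\text{for all } g\in G,\ x\in X_1.
\end{equation}

The map $u$ is invariant under $\ker\varphi$. If this kernel were infinite, it would act ergodically and $u$ would be constant almost everywhere, which is impossible for a reduction. So $\ker\varphi$ is a finite normal subgroup of $G$, and hence it is trivial. Let $L$ be the preimage of $\varphi(G)$ in $N$ and put $\psi(l)=\varphi^{-1}(lS)$. Then $\psi\colon L\to G$ is an epimorphism, and (ii) is a restatement of (\ref{equiv}). \medskip

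Step 3. Suppose that $u(x)=u(y)$. Since $u$ is a reduction, $y=gx$ for some $g\in G$. By (\ref{equiv}) the element $\varphi(g)$ fixes $u(x)$. The action of $N/S$ on $Y_S$ is free and $\varphi$ is injective, so $g=1$. Thus $u$ is injective, and $W$ is Borel by the Lusin--Souslin theorem. It is $L$-invariant by (ii).

Finally, suppose that $g\,u(x)=u(y)$ for some $g\in G$ and $x,y\in X_1$. Then $x$ and $y$ lie in the same orbit, so (ii) gives $l\in L$ with $u(y)=l\,u(x)$. Hence $l^{-1}g\in S\leq L$ and $g\in L$. This proves (iii). $\Box$ \medskip

{\bf Proof of theorem \ref{criterion}} (1) Lemma \ref{induce} gives one implication. For the other, let $J$ be a set of cardinality $n$, and suppose that a Borel action of $G$ on $Y=X\times J$ generates $B_G\times I_n$. Let $\nu$ be the product of $\mu$ and the counting measure on $J$. This measure is $B_G\times I_n$-invariant, so the given action preserves it.

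Fix $j\in J$ and apply proposition \ref{structure} to the reduction $f(x)=(x,j)$. The map $(x,j)\mapsto u(x)$ is a Borel bijection from $X_1\times\{j\}$ onto $W$, and by (i) its graph lies in $B_G\times I_n$. Hence $\nu(W)=1$. By (i) we also have $GW=X_1\times J$. By (iii) this set is the disjoint union of $[G:L]$ translates of $W$. Therefore
$$n=\nu(X_1\times J)=[G:L]\,\nu(W)=[G:L],$$
where both sides may be infinite. Since $L$ maps onto $G$, we get $n\in\Ind(G)$. As $B_G$ is aperiodic, it follows that $\Amp(G)\subset\Ind(G)$.

(2) If $\infty\in\Ind(G)$, then $G$ is dynamically compressible by lemma \ref{induce}. If $G$ is dynamically compressible, then by definition $B_G$ reduces to a compressible relation $E_G^Y$. Suppose now that such a reduction is given, and apply proposition \ref{structure} to it. By (ii), the probability measure $u_*\mu$ on $Y$ is $L$-invariant. If $L$ had finite index, then
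$$\frac{1}{[G:L]}\sum_{gL\in G/L}g_*u_*\mu$$
would be a $G$-invariant probability measure on $Y$, contrary to compressibility. So $L$ has infinite index and $\infty\in\Ind(G)$. $\Box$

\section{Proof of theorem \ref{products} and corollary \ref{spectra}}

{\bf Proof of theorem \ref{products}} If $A$ is finite, then it is trivial and $G=M$ is an infinite Kazhdan group. Otherwise $G$ is the product of a non-amenable group and an infinite group. By theorem \ref{criterion}, it remains to check that $G$ has constant stabilizers.

Let $f$ be a reduction of $B_G$ to $E_G^Y$ and put $S_x=\Stab(f(x))$. Since $M$ centralizes $A$, the map $x\mapsto S_x\cap A$ is a homomorphism from $B_G$ to the orbit relation of $A$ acting on $\Sub(A)$ by conjugation. By theorem \ref{strong}, it takes only countably many values on a conull set. The group $S_x/(S_x\cap A)$ embeds in $M$, so it is finitely generated. Thus $S_x$ is generated by $S_x\cap A$ and finitely many elements of $G$. Hence $S_x$ also takes only countably many values on this conull set, and remark \ref{countable} applies. $\Box$ \medskip

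\begin{lemm} \label{index} Let $M$ be a non-amenable simple group all of whose proper subgroups are finite, and let $A$ be a countable amenable group. Then $\Ind(M\times A)=\Ind(A)$.
\end{lemm}
{\bf Proof} If $C\leq A$ maps onto $A$, then $M\times C$ maps onto $M\times A$ and has index $[A:C]$.

Conversely, let $L\leq M\times A$ map onto $M\times A$. Then $L$ is non-amenable. So its projection to $M$ is infinite, and hence equal to $M$. It follows that $L\cap M$ is normal in $M$. This intersection is non-trivial, since otherwise $L$ would embed in $A$. Therefore $L=M\times C$ for a subgroup $C\leq A$ of the same index as $L$. Every homomorphism from $M$ to $A$ is trivial, so the composite epimorphism $L\to M\times A\to A$ maps $C$ onto $A$. $\Box$ \medskip

{\bf Proof of corollary \ref{spectra}} Put $A=\Z[1/p : p\in\Pi]$. The non-amenable group $M$ has an infinite finitely generated subgroup, which must be $M$ itself. So all subgroups of $M$ are finitely generated. A finite normal subgroup of $M\times A$ lies in $M$ and is therefore trivial. By theorem \ref{products} and lemma \ref{index}, we only have to compute $\Ind(A)$.

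Let $C\leq A$ map onto $A$. Proper quotients of $C$ are periodic, so this map is an isomorphism. Its inverse is multiplication by a non-zero element of the ring $A$. Up to a unit of $A$, this element is a positive integer $m$ with no prime divisor in $\Pi$. Hence $C=mA$ and $[A:C]=m$. Conversely, for every such $m$ the subgroup $mA$ has index $m$ and is isomorphic to $A$. $\Box$ \medskip

Both outcomes occur in theorem \ref{products}. The group $\Z\wr\Z$ contains a copy of itself of infinite index. So for $M$ as above the group $M\times(\Z\wr\Z)$ is dynamically compressible, although its retract $M\times\Z$ is not.

\section{Proof of theorem \ref{main}}

The simple examples come from the following well-known consequence of theorem \ref{olsh}.

\begin{lemm} \label{monster} Every non-cyclic torsion-free hyperbolic group $H$ has an infinite simple Kazhdan quotient all of whose proper subgroups are finite.
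\end{lemm}
{\bf Proof} By theorem \ref{olsh}(i), the group $H$ and a torsion-free cocompact lattice in $Sp(2,1)$ have a common non-cyclic torsion-free hyperbolic quotient. By theorem \ref{olsh}(ii), this group has an infinite quotient $Q$ all of whose proper subgroups are finite. The group $Q$ is Kazhdan. Being finitely generated, it has a maximal proper normal subgroup. That subgroup is finite, so the corresponding quotient is as required. $\Box$ \medskip

For the residually finite examples we need to know that $B_G$ has only trivial homomorphisms to profinite actions. The next lemma is a variant of Hjorth's theorem on modular actions (\cite{Hj}, see also \cite{ET}), in which the homomorphism is not assumed to be countable-to-one. The idea of playing a deformation of the shift against property (T) is due to Popa \cite{Po1}.

\begin{lemm} \label{profinite} Let $G$ be an infinite Kazhdan group. Let $\Lambda$ be a countable group and $Z=\varprojlim Z_k$ the inverse limit of a sequence of finite $\Lambda$-sets and equivariant maps. Then every homomorphism $h$ from $B_G$ to $E_\Lambda^Z$ maps a conull set into a single orbit.
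\end{lemm}

{\bf Proof} Let $\Sigma$ and $\kappa$ be as in (\ref{gap}). For $s\in\Sigma$ choose a Borel map $\lambda_s\colon X\to\Lambda$ with $h(sx)=\lambda_s(x)h(x)$. Apply lemma \ref{bonami}(i) to the countably many fibres of $\lambda_s$ and sum. By monotone convergence, $\nu_\rho\{(x,y)\mid\lambda_s(x)=\lambda_s(y)\}$ tends to $1$ as $\rho\to1$. So there is $\rho_0<1$ such that
\begin{equation} \label{labels}
\nu_\rho\{(x,y)\mid\lambda_s(x)\neq\lambda_s(y)\}<\kappa/4
\quad\text{for all } s\in\Sigma,\ \rho\in[\rho_0,1].
\end{equation}

Let $h_k\colon X\to Z_k$ be the $k$-th coordinate of $h$, and put
$$D_k=\{(x,y)\mid h_k(x)=h_k(y)\},\qquad q_k(\rho)=\nu_\rho(D_k).$$
If $\lambda_s(x)=\lambda_s(y)$, then $(x,y)\in D_k$ if and only if $(sx,sy)\in D_k$, because $\Lambda$ acts on $Z_k$ by permutations. Hence (\ref{gap}) and (\ref{labels}) give $q_k(\rho)(1-q_k(\rho))<1/4$ on $[\rho_0,1]$. So $q_k$ does not take the value $1/2$ on this interval. By lemma \ref{bonami}(i), the function $q_k$ is continuous and $q_k(1)=1$. Therefore $q_k(\rho_0)>1/2$ for every $k$.

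Write $2/(1+\rho_0)=1+\eta$, where $\eta>0$ does not depend on $k$. By lemma \ref{bonami}(ii),
$$\frac12<q_k(\rho_0)\leq\sum_{z\in Z_k}\mu(h_k^{-1}(z))^{1+\eta}\leq\max_{z\in Z_k}\mu(h_k^{-1}(z))^{\eta}.$$
Thus the finite sets $\{z\in Z_k\mid\mu(h_k^{-1}(z))\geq2^{-1/\eta}\}$ are non-empty. They form an inverse system, and any point $z\in Z$ of its limit satisfies $\mu(h^{-1}(z))\geq2^{-1/\eta}$. The preimage of the orbit of $z$ is invariant and has positive measure, so it is conull. $\Box$ \medskip

A pro-$p$ group is \emph{just infinite} if it is infinite and all its non-trivial closed normal subgroups are open. We will use two standard facts about a topologically finitely generated pro-$p$ group $Q$ (\cite{DDMS}, chapter 1). Its open subgroups are topologically finitely generated. Its Frattini subgroup is open, so every dense subset of $Q$ contains a finite set of topological generators.

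\begin{lemm} \label{prop} Let $P$ be a topologically finitely generated just infinite pro-$p$ group, and let $K$ be a closed subgroup with open normalizer. If $K$ has a dense locally finite subgroup, then $K$ is finite.
\end{lemm}
{\bf Proof} Assume that $K$ is infinite. Choose an open normal subgroup $V$ of $P$ which normalizes $K$. The group $K_1=K\cap V$ is open in $K$. So it is non-trivial and has a dense locally finite subgroup. It has finitely many conjugates $K_1,\dots,K_r$ in $P$, and these are closed normal subgroups of $V$. Their product is a non-trivial closed normal subgroup of $P$, hence it is open.

Let $j\geq1$ be the least index for which $K_1\cdots K_j$ is open, and put
$$Q=K_1\cdots K_j\,/\,K_1\cdots K_{j-1},$$
where the empty product is the trivial group. Then $Q$ is an infinite topologically finitely generated pro-$p$ group. It is a continuous image of $K_j$, so it has a dense locally finite subgroup. Finitely many elements of this subgroup generate $Q$ topologically. They generate a finite group, so $Q$ is finite, a contradiction. $\Box$ \medskip

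\begin{prop} \label{rf} Let $G$ be a Kazhdan group in which every finitely generated subgroup is finite or has finite index. Assume that $G$ is a dense subgroup of a just infinite pro-$p$ group $P$. Then $G$ has constant stabilizers.
\end{prop}

{\bf Proof} Note that $G$ is infinite, $P$ is topologically finitely generated, and every subgroup of infinite index in $G$ is locally finite. Let $f$ be a reduction of $B_G$ to $E_G^Y$, put $S_x=\Stab(f(x))$, and let $\overline{S_x}$ be the closure of $S_x$ in $P$.

Choose a descending sequence of open normal subgroups $P_k$ of $P$ with trivial intersection. The set of closed subgroups of $P$ is the inverse limit of the finite sets $\Sub(P/P_k)$, on which $G$ acts by conjugation. The map $x\mapsto\overline{S_x}$ is Borel, since its $k$-th coordinate is the image of $S_x$ in $P/P_k$. It is a homomorphism from $B_G$ to the orbit relation of $G$ on this inverse limit. By lemma \ref{profinite}, there is a closed subgroup $K$ such that $\overline{S_x}$ is $G$-conjugate to $K$ for all $x$ in an invariant conull Borel set $X_1$. Moving $f(x)$ inside its orbit as in Step 1 of proposition \ref{structure}, we may assume that $\overline{S_x}=K$ for all $x\in X_1$. This does not change the conjugacy class of $S_x$.

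Put $N=\{g\in G\mid gKg^{-1}=K\}$. If $x,y\in X_1$ and $f(y)=gf(x)$, then $S_y=gS_xg^{-1}$, and so $g\in N$. Thus $f$ is a homomorphism from $B_G$ to $E_N^Y$. If $N$ had infinite index in $G$, it would be locally finite and hence amenable. By theorem \ref{strong}, $f$ would then map a conull set into one orbit, which is impossible for a reduction. So $N$ has finite index, and its closure is an open subgroup of $P$ normalizing $K$.

Let $x\in X_1$. If $S_x$ has infinite index in $G$, then it is a dense locally finite subgroup of $K$, and it is finite by lemma \ref{prop}. So every $S_x$ is finite or of finite index, and in both cases it is finitely generated. There are only countably many such subgroups, and remark \ref{countable} completes the proof. $\Box$ \medskip

{\bf Proof of theorem \ref{main}} (1) Let $M$ be the quotient provided by lemma \ref{monster}. It is non-amenable and all its subgroups are finitely generated. Its cyclic subgroups are proper, so it is periodic. No proper subgroup maps onto $M$, so $\Ind(M)=\{1\}$. By theorem \ref{products} with trivial $A$, the group $M$ is not dynamically compressible, and in fact $\Amp(M)=\{1\}$.

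(2) Let $H$ be a group provided by theorem \ref{ej}. Its finite quotients are $p$-groups, so it embeds in its pro-$p$ completion $\widehat H$. Hence $\widehat H$ is infinite and topologically finitely generated.

Consider a chain of closed normal subgroups of infinite index in $\widehat H$. If the closure of its union were open, then this closure would be topologically generated by finitely many elements of the union, and so would coincide with a member of the chain. Hence the closure has infinite index. By Zorn's lemma, $\widehat H$ has a just infinite quotient $P$.

Let $G$ be the image of $H$ in $P$. It is dense in $P$, so it is an infinite residually finite Kazhdan $p$-group. Every finitely generated subgroup of $G$ is the image of a finitely generated subgroup of $H$, so it is finite or has finite index. A finite normal subgroup of $G$ is closed and normal in $P$, so it is trivial. By proposition \ref{rf}, the group $G$ has constant stabilizers, and therefore theorem \ref{criterion} applies to it.

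Subgroups of infinite index in $G$ are locally finite, so none of them maps onto the infinite finitely generated group $G$. Hence $\infty\notin\Ind(G)$, and $G$ is not dynamically compressible. $\Box$

\end{document}
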